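\documentclass[10pt,a4paper]{article}

\usepackage[vmargin=1.5in,hmargin=1in,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmT}{\mathrm{T}}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

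\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\title{Knotted circles, curls, and smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}

\begin{abstract}\noindent
Arone and Szymik used embedding calculus to show that the homotopy $(2n-7)$--type of the space of smooth knots in an $n$--manifold is a homeomorphism invariant. We prove their theorem by general position. In that range, the space of smooth knots agrees with the space of all continuous injections of the circle: averaging turns a family of injections into a family of immersions, and the small curls that remain can be undone by the first Reidemeister move. The manifold need not be compact.
\end{abstract}

Can the space $\Emb(\rmS^1,N)$ of smooth knots tell two smooth structures on a manifold $N$ apart? Viro~\cite{Viro} raised this question for $4$--manifolds. Arone and Szymik~\cite[Thm.~A]{AS} showed that the answer is negative in low degrees, whatever the dimension of $N$.

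\begin{letterthm}[Arone--Szymik]\label{thm:A}
If two smooth $n$--manifolds $N_1$ and $N_2$ are homeomorphic, then $\Emb(\rmS^1,N_1)$ and $\Emb(\rmS^1,N_2)$ have equivalent $(2n-7)$--th Postnikov sections.
\end{letterthm}

Their proof builds a model for the quadratic stage $\rmT_2\Emb(\rmS^1,N)$ of the embedding tower~\cite{Weiss} out of equivariant maps between blow-ups. It then appeals to Smale--Hirsch theory and to the connectivity estimate of Goodwillie and Klein~\cite{GK}. The proof given here needs none of this, and its deepest input is Sard's theorem. Let $\Inj(\rmS^1,N)$ be the space of all continuous injective maps $\rmS^1\to N$, wild ones included, with the compact-open topology. Its definition does not involve a smooth structure, so Theorem~\ref{thm:A} is immediate from the following result (see Theorem~\ref{thm:comparison} and Corollary~\ref{cor:main}).

\begin{letterthm}\label{thm:B}
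For a smooth manifold $N$ of dimension $n\ge4$ without boundary, the inclusion
\[
\Emb(\rmS^1,N)\longrightarrow\Inj(\rmS^1,N)
\]
induces a bijection on $\pi_j$ for all $j\le2n-7$ and all basepoints.
\end{letterthm}

The proof rests on two observations. First, the mean of a curve $f$ over the interval $[s,s+\delta]$ has derivative $(f(s+\delta)-f(s))/\delta$. Averaging therefore turns injections into immersions, for any number of parameters. Second, a double point of an immersion that is close to an injection cuts off a small loop. In a generic family with at most $2n-6$ parameters, each curve has at most one double point, and the curves that have one form a manifold of dimension at most $n-4$. In that dimension, general position lets us move all the small loops to a standard curl, which a formula then removes.

Eliminating double points by means of a local model is the method of Whitney~\cite{Whitney} and Haefliger~\cite{Haefliger}, and our curl is a version of Whitney's cusp. What we prove is a parametrized form, for curves, of Haefliger's theorem that topological embeddings can be approximated by smooth ones in the metastable range. Dax~\cite{Dax} and Hatcher--Quinn~\cite{HQ} developed the general theory of double points in families; see~\cite{Kosanovic} for a survey in dimension $4$. Lashof~\cite{Lashof} compared smooth with locally flat embeddings (see~\cite[Rem.~6.6]{BW} for the relation to injective maps). His work and the known connectivity of spaces of long knots~\cite{Budney} lead one to expect Theorem~\ref{thm:B}, and what is offered here is its elementary proof. The closest recent work concerns arcs in $4$--manifolds: Lin, Xie, and Zhang identify the smooth and topological versions of the kernel of $\pi_1\Emb\to\pi_1\Map$ by smoothing families of arcs; see Cha~\cite{Cha} for an account and another approach. In a different direction, Knudsen and Kupers~\cite{KK} use the whole embedding tower to remove the bound on the degree for compact simply-connected $4$--manifolds. Our proofs use none of these results.

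Arone and Szymik deduce Theorem~\ref{thm:A} from the following statement~\cite[Thm.~C]{AS}. We do not need it, but for completeness we give it a short direct proof as well (see Theorem~\ref{thm:quadratic}).

\begin{letterthm}[Arone--Szymik]\label{thm:C}
Homeomorphic smooth manifolds $N$ have equivalent spaces $\rmT_2\Emb(\rmS^1,N)$.
\end{letterthm}

Section~\ref{sec:double} contains a general position lemma and the standard curl. We approximate families of injections by immersions in Section~\ref{sec:immersions} and by embeddings in Section~\ref{sec:embeddings}. Theorems~\ref{thm:B} and~\ref{thm:A} follow in Section~\ref{sec:knots}. Section~\ref{sec:quadratic}, which is independent of the others, proves Theorem~\ref{thm:C}.

\section{Double points}\label{sec:double}

This section fixes conventions and describes the double points that we will meet. An equivalence of spaces means a weak homotopy equivalence. Manifolds need not be compact. We assume that $N$ has no boundary, since pushing along a collar shows that passing to the interior does not change the homotopy type of an embedding space.

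\begin{notation}
We write $\rmS^1=\bbR/2\pi\bbZ$, realize $N$ as a closed submanifold of some $\bbR^q$, and let $r$ be the nearest point retraction of a tubular neighborhood onto $N$. A \emph{double point} of a curve is a pair of distinct parameters with the same image. The letter $D$ denotes a closed unit disc. A \emph{family} $p\mapsto g_p$ is a continuous map into a space of curves, where spaces of smooth curves carry the $C^\infty$ topology. A family over $D$ is \emph{smooth} if $g_p(s)$ is smooth in $(p,s)$ for $p$ in the interior of $D$. We call $g$ \emph{$\eps$--close} to $f$ if $|g_p(s)-f_p(s)|<\eps$ wherever both are defined.
\end{notation}

We will use the fact that $\Emb(\rmS^1,N)$ and $\Imm(\rmS^1,N)$ are open in $C^\infty(\rmS^1,N)$. We will also use the parametric transversality theorem, a corollary of Sard's theorem~\cite[Ch.~3]{Hirsch}: if $G\colon X\times V\to Y$ is a smooth submersion and $Y'\subset Y$ is a submanifold, then $G(-,v)$ is transverse to $Y'$ for almost all $v\in V$.

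\begin{lemma}\label{lem:generic}
Let $g\colon D\to\Imm(\rmS^1,N)$ be a smooth family that consists of embeddings over $\partial D$, where $\dim D\le2n-6$. After an arbitrarily small perturbation relative to $\partial D$, the set
\[
Z=\{\,p\in D\mid g_p\text{ is not injective}\,\}
\]
is a compact submanifold, without boundary and of dimension at most $n-4$, of the interior of $D$. Moreover, for $z\in Z$ the curve $g_z$ has exactly one double point $\{s,t\}$, this depends smoothly on $z$, and $g_z'(s)$ and $g_z'(t)$ are linearly independent.
\end{lemma}

\begin{proof}
Replace $g_p(s)$ by $r\big(g_p(s)+(1-|p|^2)Q(s)\big)$, where $Q$ is a small $\bbR^q$--valued trigonometric polynomial of degree at most $2$. One can prescribe the values of such a polynomial at four points, or its values and derivatives at two. Hence, for almost all $Q$, the following conditions on an interior point $p$ and distinct points of $\rmS^1$ are cut out transversally. Here $k=\dim D$.
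\[
\begin{array}{l|c|c}
\text{condition}&\text{variables}&\text{codimension}\\\hline
g_p(s)=g_p(t)&k+2&n\\
g_p(s)=g_p(t)\text{ with parallel tangents}&k+2&2n-1\\
g_p(s)=g_p(t)=g_p(s')&k+3&2n\\
g_p(s)=g_p(t)\text{ and }g_p(s')=g_p(t')&k+4&2n
\end{array}
\]
The last three have no solutions. The solutions $(p,\{s,t\})$ of the first form a manifold of dimension $k+2-n\le n-4$. It is compact, because $g_p$ is an embedding for $p$ near $\partial D$, and the double points of a compact family of immersions stay away from the diagonal. Its projection to $D$ is injective by the last two rows and an immersion by the second.
\end{proof}

\begin{example}[The standard curl]\label{ex:curl}
Given $0<c<1$, choose smooth functions $e,\beta,\chi\colon\bbR\to\bbR$ as follows.
\begin{itemize}
\item $e$ is even, $e'(\tau)>0$ for $\tau>0$, $e(0)\ge-2c$, and $e(\tau)=|\tau|-1$ for $|\tau|\ge1-c$.
\item $\beta$ is even, $0\le\beta\le3c$, $\beta(\tau)=3c$ for $|\tau|\le1$, and $\beta(\tau)=0$ for $|\tau|\ge1+c$.
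\item $\chi$ is odd, $\chi'(0)>0$, $0<\chi(\tau)\le1$ for $\tau>0$, and $\chi(\tau)=1$ for $\tau\ge1-c$.
\end{itemize}
For $\lambda\in[0,1]$ and a vector $y$ in a vector space $\nu$, consider the curve
\[
m^\lambda_y=\big(e,\ \chi\cdot(e+\lambda\beta),\ \chi\cdot y\big)\colon\bbR\longrightarrow\bbR\times\bbR\times\nu.
\]
The first coordinate shows that a double point has the form $\{\pm\tau\}$, and that the derivative can vanish only at $\tau=0$. In either case, the other two coordinates force $y=0$ and $e(\tau)+\lambda\beta(\tau)=0$. Now $e+\beta$ is positive everywhere, while $e$ vanishes only at $\pm1$. Therefore:
\begin{enumerate}
\item[(i)] $m^\lambda_y$ is an injective immersion if $y\ne0$ or $\lambda=1$;
\item[(ii)] $m^0_0$ is an immersion whose only double point is $\{\pm1\}$.
\end{enumerate}
\end{example}

\section{Approximation by immersions}\label{sec:immersions}

The result of this section holds for any number of parameters.

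\begin{proposition}\label{prop:immersions}
For every family $f\colon D\to\Inj(\rmS^1,N)$ and every $\eps>0$ there is an $\eta>0$ with the following property. Each family $g\colon\partial D\to\Emb(\rmS^1,N)$ that is $\eta$--close to $f$ extends to a smooth family $D\to\Imm(\rmS^1,N)$ that is $\eps$--close to $f$.
\end{proposition}

\begin{proof}
There is a positive $\rho<\eps/2$ such that every ball $B\subset\bbR^q$ of radius $\rho$ around a point $f_p(s)$ lies in the domain of $r$ and satisfies
\begin{equation}\label{eq:chord}
\mathrm{d}r_w(b-a)\ne0\quad\text{for all $w\in B$ and all distinct $a,b\in B\cap N$.}
\end{equation}
Otherwise, by compactness, a sequence of counterexamples would converge to a point $x\in N$, and the unit chords $(b-a)/|b-a|$ would subconverge to a unit vector of $T_xN$ in the kernel of $\mathrm{d}r_x$. But $\mathrm{d}r_x$ is the identity on $T_xN$.

Since $f$ is uniformly continuous and each $f_p$ is injective, there is a $\delta\in(0,1)$ such that the conditions
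\begin{equation}\label{eq:delta}
|g_p(t)-f_p(s)|<\rho\ \text{ for }\dist(s,t)\le\delta,
\qquad
g_p(s+\delta)\ne g_p(s)\ \text{ for all }s
\end{equation}
hold for $g=f$. By compactness, they hold for all families that are $2\eta$--close to $f$, for some positive $\eta<\rho$.

Let $g$ be as in the statement. We first extend it to a smooth family $g\colon D\to C^\infty(\rmS^1,N)$ that is $2\eta$--close to $f$. To do so, take a fine partition of unity on the interior of $D$ whose supports shrink towards $\partial D$. Use it to form convex combinations in $\bbR^q$ of nearby curves of $g$ (close to $\partial D$) and of smooth approximations to curves of $f$ (elsewhere). The result is $\eta$--close to $f$, and applying $r$ at most doubles the distance.

The curves $g_p$ are embeddings for $p$ near $\partial D$. So there is a smooth function $\ell\colon D\to[0,\delta]$ that vanishes on $\partial D$ and equals $\delta$ wherever $g_p$ is not an embedding. Put
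\[
\bar g_p(s)=\int_0^1g_p\big(s+\ell(p)u\big)\,\mathrm{d}u.
\]
By~\eqref{eq:delta} and convexity, this point lies within $\rho$ of $f_p(s)$. Thus $r\circ\bar g$ is a smooth family that is $\eps$--close to $f$. If $\ell(p)=0$, then $r\circ\bar g_p$ is the embedding $g_p$. If $\ell(p)>0$, then
\[
\bar g_p'(s)=\frac{g_p(s+\ell(p))-g_p(s)}{\ell(p)}.
\]
The two points in the numerator are distinct, either because $g_p$ is an embedding or by~\eqref{eq:delta}. So $r\circ\bar g_p$ is an immersion by~\eqref{eq:chord}.
\end{proof}

\section{Approximation by embeddings}\label{sec:embeddings}

We now bound the number of parameters and remove the double points.

\begin{proposition}\label{prop:embeddings}
Let $\dim D\le2n-6$. For every family $f\colon D\to\Inj(\rmS^1,N)$ and every $\eps>0$ there is an $\eta>0$ with the following property. If a smooth family $g\colon D\to\Imm(\rmS^1,N)$ is $\eta$--close to $f$ and consists of embeddings over $\partial D$, then $g|_{\partial D}$ extends to a family $D\to\Emb(\rmS^1,N)$ that is $5\eps$--close to $f$.
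\end{proposition}

\begin{proof}
We may take $\eps$ so small that, for every $x\in N$ within $\eps$ of the image of $f$, the exponential map embeds the open $2\eps$--ball of $T_xN$, with an image that contains all points of $N$ within $\eps$ of $x$. There is a $\theta\in(0,1)$ such that the conditions
\begin{equation}\label{eq:theta}
|g_p(s)-g_p(t)|<\eps\ \text{ for }\dist(s,t)\le2\theta,
\qquad
g_p(s)\ne g_p(t)\ \text{ for }\dist(s,t)\ge\theta
\end{equation}
hold for $g=f$. They then hold for all families that are $\eta$--close to $f$, for some positive $\eta<\eps$.

Let $g$ be as in the statement. We may assume that it satisfies the conclusion of Lemma~\ref{lem:generic}. For $z\in Z$, write the double point as $\{s(z),t(z)\}$ with $0<t(z)-s(z)<\theta$, and let $x(z)\in N$ be its image. Extend $x$ smoothly over a neighborhood $W$ of $Z$ in the interior of $D$. We will shrink $W$ finitely many times. For $p\in W$, we identify the open $2\eps$--ball $B_p\subset T_{x(p)}N$ with its image in $N$, and all linear algebra below takes place in $T_{x(p)}N$.

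\medskip
(Step 1) \emph{Coordinates at the double point.} Since the two tangent vectors are independent, the function $(s,t)\mapsto|g_z(t)-g_z(s)|^2$ has a non-degenerate minimum at $(s(z),t(z))$. By the implicit function theorem, this critical point extends to a smooth family $(s(p),t(p))$ of critical points for $p\in W$. Let $\tau$ be the affine parameter that takes the values $-1$ and $1$ at $s(p)$ and $t(p)$. By~\eqref{eq:theta}, and for $W$ small, $g_p$ restricts to an arc
\[
\gamma_p\colon[-2,2]\longrightarrow B_p
\]
in this parameter. Put $y_p=\frac12(\gamma_p(1)-\gamma_p(-1))$. This vector vanishes exactly for $p\in Z$. As we are at a critical point, it lies in the orthogonal complement $\nu_p$ of the plane spanned by the two vectors $\gamma_p'(\pm1)$.

Splitting $\gamma_p$ into its even and odd parts defines smooth functions $A_p$ and $C_p$ with
\[
\gamma_p(\pm(1+a))=A_p(a)\pm\big(aC_p(a)+y_p\big)\qquad\text{for }|a|\le1.
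\]
The vectors $A_p'(0)$ and $C_p(0)$ span the same plane as the $\gamma_p'(\pm1)$. Hence the map
\[
\phi_p(a,b,w)=A_p(a)+bC_p(a)+w,\qquad(a,b,w)\in[-1,1]\times\bbR\times\nu_p,
\]
has an invertible derivative at the origin. Since $Z$ is compact, we can find $c_0\in(0,1)$ and shrink $W$ so that $\phi_p$ embeds the box $|a|,|b|,|w|\le c_0$ into $B_p$, and $|y_p|\le c_0$, for all $p\in W$. By construction,
\begin{equation}\label{eq:strands}
\gamma_p(\pm(1+a))=\phi_p(a,\pm a,\pm y_p).
\end{equation}

\medskip
(Step 2) \emph{Undoing a standard curl.} Take the curves of Example~\ref{ex:curl} for some $c<c_0/4$, and put
\[
h^\lambda_p(\tau)=\phi_p\big(m^\lambda_{y_p}(\tau)\big)\qquad\text{for }|\tau|\le1+c_0.
\]
By~\eqref{eq:strands}, this agrees with $\gamma_p(\tau)$ for $|\tau|\ge1+c$, and even for $|\tau|\ge1-c$ if $\lambda=0$. We extend $h^\lambda_p$ by $g_p$ over the rest of the circle.

For $p\in Z$, the part of $g_p$ outside the arc $|\tau|<1+c_0$ misses $x(p)$. By compactness, it keeps a fixed positive distance from $x(p)$ for all $p$ near $Z$. On the other hand, $h^\lambda_p$ maps the arc $|\tau|\le1+c$ as close to $x(p)$ as we like if $c$ and $W$ are small. We choose $c$ and $W$ so that these two pieces are disjoint. Outside the arc $|\tau|\le1+c$, the curve $h^\lambda_p$ equals $g_p$ and is an injective immersion. So all double points of $h^\lambda_p$ and all zeros of its derivative come from $m^\lambda_{y_p}$, and Example~\ref{ex:curl} gives:
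\begin{enumerate}
\item[(i)] $h^\lambda_p$ is an embedding if $p\notin Z$ or $\lambda=1$;
\item[(ii)] for $z\in Z$, the curve $h^0_z$ is an immersion whose only double point is $\{\pm1\}$.
\end{enumerate}

\medskip
(Step 3) \emph{Making the curl standard.} The curves $g_p$ and $h^0_p$ differ only on the arc $J=\{|\tau|<1-c\}$, and we join them by a perturbed linear homotopy. Let $\psi$ be a smooth function that is positive on $J$ and zero elsewhere, and let $\pr_p\colon\bbR^q\to T_{x(p)}N$ be the orthogonal projection. For $u,v\in\bbR^q$ and $\lambda\in[0,1]$, put
\[
g^\lambda_p(\tau)=(1-\lambda)\gamma_p(\tau)+\lambda h^0_p(\tau)+\lambda(1-\lambda)\psi(\tau)\pr_p(u+\tau v)\qquad\text{for }\tau\in J,
\]
and $g^\lambda_p=g_p$ outside $J$. If $u$, $v$ and $W$ are small, the displayed point lies in $B_p$.

Let $z\in Z$, $0<\lambda<1$ and $\tau\in J$, and let $\sigma$ be any other point of the circle that is mapped into $B_z$. Each of the vectors
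\[
g^\lambda_z(\tau)-g^\lambda_z(\sigma)\qquad\text{and}\qquad(g^\lambda_z)'(\tau)
\]
in $T_{x(z)}N\cong\bbR^n$ is a surjective affine function of $(u,v)$. Indeed, the plane curve $(\psi(\tau),\tau\psi(\tau))$ is a nowhere zero injective immersion on $J$, and it is zero elsewhere. The variables $(z,\lambda,\tau,\sigma)$ range over a manifold of dimension
\begin{equation}\label{eq:count}
\dim Z+3\le n-1.
\end{equation}
By parametric transversality, we can fix $(u,v)$ so that neither vector ever vanishes. Then $g^\lambda_z$ is an immersion whose only double point is $\{\pm1\}$. This remains true for $\lambda=0$ and, by~(ii), for $\lambda=1$.

After shrinking $W$, the curve $g^\lambda_p$ is an embedding for all $\lambda$ and all $p\in W\setminus Z$. Otherwise, a sequence of counterexamples would converge in the $C^1$ topology to some $g^\lambda_z$ with $z\in Z$. They would eventually be immersions, with double points converging to $\{\pm1\}$. This is impossible, because near $\pm1$ the curve $g^\lambda_p$ agrees with the embedding $g_p$.

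\medskip
To finish, concatenate the homotopies $g^\lambda_p$ and $h^\lambda_p$. This gives curves $H^\mu_p$, for $p\in W$ and $\mu\in[0,2]$, such that $H^0_p=g_p$, and $H^\mu_p$ is an embedding if $p\notin Z$ or $\mu=2$. Choose a continuous function $\mu\colon D\to[0,2]$ with support in $W$ that equals $2$ on $Z$. Then $p\mapsto H^{\mu(p)}_p$, extended by $g_p$ outside $W$, is a family of embeddings. Points have been moved only within the sets $B_p$, whose diameter is at most $4\eps$, so this family is $5\eps$--close to $f$.
\end{proof}

Propositions~\ref{prop:immersions} and~\ref{prop:embeddings} together give the approximation result that we need.

\begin{corollary}\label{cor:approximation}
Let $\dim D\le2n-6$. For every family $f\colon D\to\Inj(\rmS^1,N)$ and every $\eps>0$ there is an $\eta>0$ such that each family $\partial D\to\Emb(\rmS^1,N)$ that is $\eta$--close to $f$ extends to a family $D\to\Emb(\rmS^1,N)$ that is $\eps$--close to $f$.\qed
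\end{corollary}

This statement involves only continuous families, so it applies to any space homeomorphic to $D$.

\section{Smooth and topological knots}\label{sec:knots}

A standard limit argument turns approximations into homotopies and yields the main results.

\begin{theorem}\label{thm:comparison}
Let $n\ge4$. The inclusion $\Emb(\rmS^1,N)\to\Inj(\rmS^1,N)$ induces a bijection on $\pi_j$ for all $j\le2n-7$ and all basepoints.
\end{theorem}

\begin{proof}
If a family $\rmS^j\to\Emb(\rmS^1,N)$ extends over $D^{j+1}$ in $\Inj(\rmS^1,N)$, then by Corollary~\ref{cor:approximation} it also extends in $\Emb(\rmS^1,N)$. This proves injectivity.

For surjectivity, let $f\colon D^j\to\Inj(\rmS^1,N)$ send $\partial D^j$ to a smooth knot, the basepoint. Apply Corollary~\ref{cor:approximation} with $\eps=1/i$ to the constant homotopy of $f$, a family over $D^j\times[0,1]$. This gives numbers $\eta_i>0$, which we may take to decrease to zero. Applied to $f$ itself, the corollary gives families $g^i\colon D^j\to\Emb(\rmS^1,N)$ that are $\eta_i$--close to $f$ and agree with $f$ on $\partial D^j$. By the choice of $\eta_i$, there is a homotopy from $g^i$ to $g^{i+1}$, relative to $\partial D^j$, that stays $1/i$--close to $f$. Run it during the interval $[1-\frac1i,1-\frac1{i+1}]$. These homotopies converge uniformly to $f$, so together they form a homotopy in $\Inj(\rmS^1,N)$ from $g^1$ to $f$, relative to $\partial D^j$.
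\end{proof}

\begin{corollary}\label{cor:main}
A homeomorphism $N_1\to N_2$ between smooth $n$--manifolds induces an equivalence between the $(2n-7)$--th Postnikov sections of $\Emb(\rmS^1,N_1)$ and $\Emb(\rmS^1,N_2)$.
\end{corollary}

\begin{proof}
For $n\le3$ the number $2n-7$ is negative, and the claim is trivial. For $n\ge4$, apply Theorem~\ref{thm:comparison} to both arrows in
\[
\Emb(\rmS^1,N_1)\longrightarrow\Inj(\rmS^1,N_1)\cong\Inj(\rmS^1,N_2)\longleftarrow\Emb(\rmS^1,N_2).\qedhere
\]
\end{proof}

\begin{remark}
The range in Theorem~\ref{thm:comparison} is dictated by the count~\eqref{eq:count}, and it cannot be improved. The space of long knots in $\bbR^n$ has $\pi_{2n-6}\cong\bbZ$, and this group injects into $\pi_{2n-6}\Emb(\rmS^1,\rmS^n)$ (see~\cite{Budney}). It maps to zero in $\pi_{2n-6}\Inj(\rmS^1,\rmS^n)$, because the knotted part can be shrunk to a point through injective maps.
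\end{remark}

\section{The quadratic stage}\label{sec:quadratic}

This last section is not needed for Theorem~\ref{thm:A}. By definition~\cite{Weiss}, the space $\rmT_2\Emb(\rmS^1,N)$ is the homotopy limit of the spaces $\Emb(U,N)$, where $U\subset\rmS^1$ runs through the disjoint unions of at most two open intervals. It is therefore enough to describe these spaces, naturally in $U$, without using the smooth structure of $N$.

Let $E(U)$ be the space of continuous maps $U\times U\to N\times N$ that commute with the interchange of the factors. Let $I(U)\subset E(U)$ consist of those that send the complement of the diagonal into the complement $N\times N\setminus\Delta$ of the diagonal. Define $F(U)$ as the homotopy pullback of
\[
\Map(U,N)\xrightarrow{\ f\mapsto f\times f\ }E(U)\longleftarrow I(U).
\]
This is Haefliger's construction (see~\cite{GKW}) with all differentiability conditions dropped. It depends only on the topological space $N$.

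\begin{lemma}\label{lem:intervals}
The natural map $\Emb(U,N)\to F(U)$ is an equivalence if $U$ is a disjoint union of at most two open intervals.
\end{lemma}

\begin{proof}
For empty $U$, both spaces are points.

Let $U=\bbR$. Evaluation at the origin identifies both $\Map(\bbR,N)$ and $E(\bbR)$ with $N$ up to homotopy. So we have to show that $\Emb(\bbR,N)\to I(\bbR)$ is an equivalence. The same evaluation makes this a map of fiber bundles over $N$, locally trivialized by diffeomorphisms of $N$. Shrinking $\bbR$ towards the origin pulls any compact subset of a fiber into a given chart around the corresponding point of $N$. We may therefore assume that $N=\bbR^n$.

In that case, write $H=(H_1,H_2)$ for an element of $I(\bbR)$. The sum $H_1+H_2$ ranges over a vector space. The difference $(H_1-H_2)(a+t,a-t)$, viewed as a function of $a$, is an arbitrary map from $\bbR$ to Nash's path space~\cite{Nash}
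\[
P=\{\,w\colon[0,\infty)\to\bbR^n\mid w^{-1}(0)=\{0\}\,\}.
\]
This space deformation retracts onto the linear paths: at time $\lambda\in(0,1]$, replace $w(t)$ by $(t/m)w(m)$, where $m$ is the point of $[\lambda,1/\lambda]$ nearest to $t$. Hence $H\mapsto(H_1-H_2)(1,-1)$ is an equivalence $I(\bbR)\to\bbR^n\setminus0$. On embeddings it gives the map $f\mapsto f(1)-f(-1)$, which is homotopic through difference quotients to the equivalence $f\mapsto2f'(0)$. This settles the case of one interval.

Finally, let $U=U_1\sqcup U_2$. Then
\[
I(U)=I(U_1)\times I(U_2)\times\Map(U_1\times U_2,N\times N\setminus\Delta),
\]
and $E(U)$ splits in the same way. As $U_1\times U_2$ is contractible, $F(U)$ is the homotopy pullback of
\[
F(U_1)\times F(U_2)\longrightarrow N\times N\longleftarrow N\times N\setminus\Delta,
\]
where the first map evaluates at the midpoints. The same description holds, compatibly, for $\Emb(U,N)$: shrinking the intervals shows that it is equivalent to the space of pairs of embeddings that differ at the midpoints. So this case follows from the previous one.
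\end{proof}

\begin{theorem}\label{thm:quadratic}
A homeomorphism $N_1\to N_2$ between smooth manifolds induces an equivalence between $\rmT_2\Emb(\rmS^1,N_1)$ and $\rmT_2\Emb(\rmS^1,N_2)$.
\end{theorem}

\begin{proof}
The homeomorphism identifies the functors $F$ for the two manifolds. By Lemma~\ref{lem:intervals}, both spaces are equivalent to the homotopy limit of this functor.
\end{proof}

\end{document}
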